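# A short proof of the Beyarslan–Kowalski theorem on stationary amalgamation in PAC fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyarslan and Kowalski constructed a stationary independence relation in the Frobenius fields attached to a Melnikov formation. They used it to amalgamate automorphisms and to rule out model companions, and they compared it with forking and Kim-independence. We give a short proof of their whole theorem. It works directly from the definition of a Frobenius field, and quotes neither the Fried–Völklein theorem nor any structure theorem on PAC fields.

## 1. Introduction

All fields have characteristic zero. We write $\bar E$ for an algebraic closure of $E$ and $\operatorname{Gal}(E)$ for $\operatorname{Gal}(\bar E/E)$.

Let $\mathcal D$ be a *Melnikov formation*: a nonempty class of finite groups closed under isomorphisms, normal subgroups, quotients and extensions. It is *proper* if it omits some finite group. Let $\mathcal D^\perp$ be the class of finite groups with no nontrivial quotient in $\mathcal D$. A *$\mathcal D$-extension* is a finite Galois extension with group in $\mathcal D$, and $E^{\mathcal D}$ is the compositum of the $\mathcal D$-extensions of $E$.

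Fix a Frobenius field $F$ whose finite Galois groups are exactly the members of $\mathcal D^\perp$. Being Frobenius means two things.

- *PAC:* every absolutely irreducible variety over $F$ has an $F$-point.
- *Embedding property:* given epimorphisms $\alpha:\operatorname{Gal}(F)\to Q$ and $\beta:P\to Q$ with $P\in\mathcal D^\perp$, there is an epimorphism $\gamma:\operatorname{Gal}(F)\to P$ with $\beta\gamma=\alpha$.

All these conditions on $F$ are first-order [FJ], so they hold in a monster model $\mathbb U$ of $\operatorname{Th}(F)$. Let $T$ be the definitional expansion of $\operatorname{Th}(F)$ by the root predicates $\exists x\,(x^n+c_1x^{n-1}+\dots+c_n=0)$. Let $T_\sigma$ be the theory of models of $T$ with an automorphism.

For a subfield $E\subseteq\mathbb U$, put $\operatorname{cl}(E)=\bar E\cap\mathbb U$. For small models $M\preccurlyeq A,B\preccurlyeq\mathbb U$, define
$$A\downarrow^{\mathcal D}_M B\iff A,B\text{ are linearly disjoint over }M\text{ and }\operatorname{cl}(AB)=(AB)^{\mathcal D}.$$
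We write $\downarrow^f$, $\downarrow^K$ and $\downarrow^{\rm ld}$ for nonforking, Kim-independence and linear disjointness.

**Theorem** (Beyarslan–Kowalski [BK, Theorem 1.1]). *The relation $\downarrow^{\mathcal D}$ is invariant and symmetric, and has existence and stationarity over models. Moreover:*

*(i) $T_\sigma$ has amalgamation.*

*(ii) If $\mathcal D$ is proper, then $F$ is unbounded, and $T$ is NSOP$_1$ and not simple.*

*(iii) If $\mathcal D$ is proper, then $T_\sigma$ has no model companion. Otherwise its model companion is the root-predicate expansion of $\mathrm{ACFA}_0$.*

*(iv) On triples of models, $\downarrow^{\mathcal D}\Rightarrow\downarrow^f\Rightarrow\downarrow^K\Rightarrow\downarrow^{\rm ld}$. If $\mathcal D$ is proper, all three implications are strict.*

### The previous proof

The only earlier proof I know is the one in [BK, §§2–7]. To obtain existence, it builds a new Frobenius field. This step uses the Fried–Völklein theorem that Hilbertian PAC fields are $\omega$-free [FV], and the embedding property for closed normal subgroups of $\omega$-free groups. The proof also quotes:

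- quantifier elimination for Frobenius fields [CDM];
- Duret's theorem on the independence property, and Kikyo's theorem [K];
- Chatzidakis's theorem that simple PAC fields are bounded [C1];
- NSOP$_1$ for Frobenius fields [C2, CR];
- the symmetry of Kim-independence, its comparison with forking, and its consequences in fields [KR].

### What is new

The proof below quotes none of these results. It makes three simplifications.

1. **No new Frobenius field is built.** Galois descent embeds each field we need directly into $\mathbb U$. This gives existence, stationarity and all the counterexamples.
2. **Kim-dividing is computed by one amalgamation of fields.** The operation $E\mapsto E^{\mathcal D}$ makes the amalgam embeddable, so the model theory of Galois groups is not needed. NSOP$_1$, the symmetry of $\downarrow^K$, and $\downarrow^K\Rightarrow\downarrow^{\rm ld}$ follow together.
3. **One example makes two implications strict.** Both $\downarrow^{\mathcal D}$ and $\downarrow^K$ are symmetric, so it suffices to show that $\downarrow^f$ is not. We do this with the polynomial $X^n-X-t$.

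Several ingredients are known, and are reproved here in the form needed. Lemma 1 is a version of the Jarden–Kiehne embedding lemma [FJ, Lemma 20.2.2]. Lemma 2 restates identities of Fried and Haran (see [BK, §2]), and Corollary 4 is due to [CDM]. The formal steps of §3 follow [BK]. Weak independence, the gluing of Galois actions, and the use of splitting fields to obtain the tree property go back to Chatzidakis [C1, C2, C3]. Kim-independence in Frobenius fields was first described in [KR]. The argument of §6 is a proof of Kikyo's theorem [K].

### Background used

We use textbook field theory and model theory. An extension $E/C$ is *regular* if $E\cap\bar C=C$. In that case $\operatorname{Gal}(E)\to\operatorname{Gal}(C)$ is onto. If moreover $E$ and $C'$ are algebraically independent over $C$, then they are linearly disjoint and $EC'/C'$ is regular [FJ, §2.6]. The Hahn series field $k((\Gamma))$ is algebraically closed when $k$ is algebraically closed and $\Gamma$ is divisible [M].

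An *invariant sequence* for $b$ over a model $M$ is an infinite Morley sequence over $M$ in a global $M$-invariant extension of $\operatorname{tp}(b/M)$. A formula $\varphi(x,b)$ *Kim-divides* over $M$ if $\{\varphi(x,b_i)\}_i$ is inconsistent for some such sequence. It *Kim-forks* if it implies a finite disjunction of Kim-dividing formulas. We quote one general fact, which has nothing to do with fields.

**Fact** [KR, Theorem 3.16 and Proposition 3.19]. *Suppose that, for every model $M$ and formula $\varphi(x,b)$, the consistency of $\{\varphi(x,b_i)\}_i$ does not depend on the invariant sequence chosen. Then the theory is NSOP$_1$, and Kim-forking equals Kim-dividing over models.*

## 2. Embedding fields into $\mathbb U$

Put $G=\operatorname{Gal}(\mathbb U)$. Call a small subfield $C\subseteq\mathbb U$ *closed* if $\operatorname{cl}(C)=C$. Small elementary submodels are closed.

**Lemma 1.** *Let $C\subseteq\mathbb U$ be a small subfield. Let $G$ act, with open stabilizers, on a small field $L\supseteq\bar C$, extending its action on $\bar C$. Then there is a $G$-equivariant embedding $L\to\bar{\mathbb U}$ over $\bar C$.*

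*Proof.* The ring $R=L\otimes_{\bar C}\bar{\mathbb U}$ is a domain, and $G$ acts on it diagonally. By Galois descent, $R=R^G\otimes_{\mathbb U}\bar{\mathbb U}$. So every finitely generated $\mathbb U$-subalgebra of $R^G$ is the coordinate ring of an absolutely irreducible variety. By PAC, it has a $\mathbb U$-homomorphism to $\mathbb U$.

The dimension of $R^G$ over $\mathbb U$ equals that of $L$ over $\bar C$, so it is small. Hence the $\mathbb U$-homomorphisms $R^G\to\mathbb U$ are the solutions of a small system of equations, given by the multiplication table of a basis. We have just seen that this system is finitely satisfiable. Saturation gives a solution $h$. Now restrict the equivariant map $h\otimes\mathrm{id}:R\to\bar{\mathbb U}$ to $L$. ∎

Call a field $E$ *admissible* if $E^{\mathcal D}=E$. Equivalently, all finite Galois groups over $E$ lie in $\mathcal D^\perp$.

**Lemma 2.** *The field $E^{\mathcal D}$ is admissible. If $E/C$ is regular, then $E^{\mathcal D}\cap\bar C=C^{\mathcal D}$.*

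*Proof.* If $L_1,L_2$ are $\mathcal D$-extensions of $E$, then so is $L_1L_2$, because $\operatorname{Gal}(L_1L_2/L_1)$ is isomorphic to a normal subgroup of $\operatorname{Gal}(L_2/E)$. Thus $x\in E^{\mathcal D}$ if and only if the minimal polynomial of $x$ over $E$ has Galois group in $\mathcal D$. For $x\in\bar C$, regularity makes this group the same over $C$ as over $E$. This proves the second claim.

Any $\mathcal D$-extension of $E^{\mathcal D}$ descends to a finite level: it has the form $LE^{\mathcal D}$, where $L/E_0$ and $E_0/E$ are $\mathcal D$-extensions. The conjugates of $L$ over $E$ are $\mathcal D$-extensions of $E_0$, and hence so is their compositum. This compositum is Galois over $E$, so it is a $\mathcal D$-extension of $E$. Thus $L\subseteq E^{\mathcal D}$. ∎

In particular, closed fields are admissible, because $\mathbb U$ is.

**Lemma 3.** *Let $E$ be a small regular extension of a closed field $C$. There is a $C$-embedding $\phi:E\to\mathbb U$ with $\operatorname{cl}(\phi E)=(\phi E)^{\mathcal D}$. If $E$ is regular over an admissible subfield $K$, then $\phi K$ is closed.*

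*Proof.* The second claim follows from the first by Lemma 2. The same lemma lets us replace $E$ by $E^{\mathcal D}$. So assume that $E$ is admissible. We need a $C$-embedding under which no polynomial without a root in $E$ acquires a root in $\mathbb U$. By saturation it suffices to treat finitely many such polynomials. Taking their product, we reduce to one polynomial $f$.

Let $L$ be the splitting field of $f$ over $E$, and put $C_0=L\cap\bar C$. By regularity, $C_0/C$ is finite Galois, and both $G$ and $\operatorname{Gal}(L/E)$ map onto its group. Since $\operatorname{Gal}(L/E)\in\mathcal D^\perp$, the embedding property gives an epimorphism $\gamma:G\to\operatorname{Gal}(L/E)$ with $\gamma(g)=g$ on $C_0$.

Let $g\in G$ act on the field $L\otimes_{C_0}\bar C$ by $\gamma(g)\otimes g$, and apply Lemma 1. The elements of $E$ are fixed by $G$, so they land in $\mathbb U$. No root of $f$ is fixed by $G$, so none lands in $\mathbb U$. ∎

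**Corollary 4.** *Every isomorphism between closed fields is elementary, and so extends to an automorphism of $\mathbb U$. The theory $T$ is model complete.*

*Proof.* Let $\theta:C\to C'$ be such an isomorphism, and let $a\in\mathbb U$. Extend $\theta$ to an isomorphism of $\operatorname{cl}(C(a))$ onto an abstract field $E\supseteq C'$. Lemma 3 embeds $E$ over $C'$ as a closed field. So the isomorphisms between closed fields form a back-and-forth system.

Let $K\subseteq K'\preccurlyeq\mathbb U$ be small models of $T$. The root predicates make $K$ closed. Since $K$ is isomorphic to an elementary submodel of $\mathbb U$, the first claim gives $K\preccurlyeq\mathbb U$. Hence $K\preccurlyeq K'$. ∎

## 3. The relation $\downarrow^{\mathcal D}$

Invariance and symmetry are clear from the definition.

**Existence.** Let $M\preccurlyeq A,B$. The field $\operatorname{Frac}(A\otimes_MB)$ is regular over $A$ and over $B$. Embed it over $B$ by Lemma 3. The image $A'$ of $A$ is closed, so $A'\equiv_MA$ by Corollary 4. By construction, $A'\downarrow^{\mathcal D}_MB$.

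**Stationarity.** We prove slightly more.

> (†) Let $A\downarrow^{\mathcal D}_MB$ and $A'\downarrow^{\mathcal D}_MB$. Let $\alpha:A\to A'$ and $\beta:B\to B$ be isomorphisms that restrict to the same automorphism of $M$. Then $\alpha\cup\beta$ extends to an automorphism of $\mathbb U$.

By linear disjointness, $\alpha\cup\beta$ extends to an isomorphism $AB\to A'B$, and hence to an isomorphism $(AB)^{\mathcal D}\to(A'B)^{\mathcal D}$. These two fields are closed, so Corollary 4 applies. Stationarity is the case $\beta=\mathrm{id}$.

**Proof of (i).** Let $(A,\sigma_A)$ and $(B,\sigma_B)$ extend $(M,\sigma)$. By model completeness and existence, we may place them in $\mathbb U$ with $A\downarrow^{\mathcal D}_MB$. By (†), $\sigma_A\cup\sigma_B$ extends to an automorphism of $\mathbb U$, and this gives the amalgam.

**The first two implications of (iv).** Let $A\downarrow^{\mathcal D}_MB$. Choose a small model $N\supseteq B$ that is $|M|^+$-saturated and strongly $|M|^+$-homogeneous. Choose $A'\equiv_MA$ with $A'\downarrow^{\mathcal D}_MN$.

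The extension $A'N/A'B$ is regular, being a base change of $N/B$. So Lemma 2 gives
$$\operatorname{cl}(A'B)=(A'N)^{\mathcal D}\cap\overline{A'B}=(A'B)^{\mathcal D}.$$
Thus $A'\downarrow^{\mathcal D}_MB$, and $A'\equiv_BA$ by stationarity. By (†), $\operatorname{tp}(A'/N)$ is invariant under $\operatorname{Aut}(N/M)$. It therefore extends to a global $M$-invariant type, so it does not fork over $M$. Hence $A\downarrow^f_MB$.

The implication $\downarrow^f\Rightarrow\downarrow^K$ holds because Kim-dividing is a special case of dividing.

## 4. Kim-independence

Fix a small model $M$. For small subfields $M\subseteq A,B\subseteq\mathbb U$, define *weak independence* by
$$A\downarrow^w_MB\iff A\downarrow^{\rm ld}_MB\ \text{ and }\ \mathbb U\bar A\cap\mathbb U\bar B=\mathbb U\bar M .$$
This relation is invariant and symmetric, and has finite character. It is unchanged when $A,B$ are replaced by $\operatorname{cl}(A),\operatorname{cl}(B)$, since $\mathbb U/M$ is regular. For tuples, $a\downarrow^w_Mb$ means $M(a)\downarrow^w_MM(b)$.

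**Lemma 5.** *Let $a\downarrow^w_Mb$. Let $(b_i)$ be a small family of realizations of $\operatorname{tp}(b/M)$ such that the fields $M(b_i)$ are algebraically independent over $M$. Then there is $a'$ with $a'b_i\equiv_Mab$ for all $i$.*

*Proof.* Let $A,B,B_i,K,C$ be the closed fields generated over $M$ by $a$, by $b$, by $b_i$, by $ab$, and by all the $b_i$, respectively. Weak independence gives the following.

> (∗) Elements of $\operatorname{Gal}(A)$ and $\operatorname{Gal}(B)$ that agree on $\bar M$ have a common extension in $\operatorname{Gal}(K)$.

Indeed, they extend to $\mathbb U$-automorphisms of the Galois extensions $\mathbb U\bar A$ and $\mathbb U\bar B$. These agree on the intersection, so they have a common extension in $G$. Restrict it to $\bar K$.

Let $\Gamma$ be an ordered $\mathbb Q$-vector space of dimension $\operatorname{trdeg}(A/M)$, and work in $\bar C((\Gamma))$. Send a transcendence basis of $A/M$ to the monomials given by a basis of $\Gamma$. This extends to an $M$-isomorphism of $A$ onto a field $A'\subseteq\bar M((\Gamma))$ that is algebraically independent from $C$ over $M$. By linear disjointness, this map and the $M$-isomorphism $B\to B_i$ given by $b\equiv_Mb_i$ extend jointly to an isomorphism $\theta_i$ of $K$ onto a field $K_i$ with $\bar K_i\subseteq\bar B_i((\Gamma))$. Property (∗) transfers to $A',B_i,K_i$.

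Let $E$ be the compositum of $C$ and the $K_i$. We claim that $E$ is regular over $C$ and over each $K_i$.

Call a family $h\in\operatorname{Gal}(C)$, $g_i\in\operatorname{Gal}(K_i)$ *compatible* if the $g_i$ agree on $\overline{A'}$ and each $g_i$ agrees with $h$ on $\bar B_i$. Every $h$ belongs to a compatible family: extend $h|_{\bar M}$ to an element of $\operatorname{Gal}(A')$ and use (∗). So does every $g_j$: extend $g_j|_{\bar B_j}$ to some $h\in\operatorname{Gal}(C)$ and use (∗) for $i\ne j$. The claim therefore follows once we show that each compatible family glues to a single automorphism, since that automorphism fixes $E$.

The $\bar K_i$ are algebraically independent, hence linearly disjoint, over $\overline{A'}$. So the $g_i$ glue on the compositum $N$ of the $\bar K_i$. Let $D$ be the compositum of the $\bar B_i$. Then $D\subseteq N\subseteq D((\Gamma))$, and comparing coefficients shows that $N$ and $\bar C$ are linearly disjoint over $D$. The glued map agrees with $h$ on $D$, so it glues with $h$. This proves the claim.

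Embed $E$ over $C$ by the map $\phi$ of Lemma 3. Each $\phi K_i$ is closed, so each $\phi\theta_i$ is elementary. The tuple $a'=\phi\theta_i(a)$ does not depend on $i$, and it is as required. ∎

Write $f\sim g$ if the monic polynomials $f,g$ have the same splitting field over $\mathbb U$. In bounded degree this is a definable equivalence relation, because extensions of bounded degree are uniformly interpretable. So we may regard a finite Galois extension $L/\mathbb U$ as an imaginary.

If $L\subseteq\mathbb U\bar A$, this imaginary is algebraic over $A$, since $L$ is one of the finitely many subextensions of the splitting field of a polynomial over $A$. If it is algebraic over the model $M$, then it is represented by a polynomial over $M$, so $L\subseteq\mathbb U\bar M$.

**Proposition 6.** *Let $\pi(x,b)$ be a partial type over $Mb$, with $x$ and $b$ finite. Let $(b_i)$ be any invariant sequence for $b$ over $M$. Then $\bigcup_i\pi(x,b_i)$ is consistent if and only if $\pi(x,b)$ has a realization $a$ with $a\downarrow^w_Mb$.*

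*Proof.* Let $q(y)$ be the invariant type that generates the sequence. We may take the sequence to have length $|M|^+$.

We first show that $b_i\downarrow^w_Mb_{<i}$. Given $p_1,\dots,p_k\in M[y]$, the subspace $\{u\in\mathbb U^k: q\vdash\sum u_jp_j(y)=0\}$ is invariant under $\operatorname{Aut}(\mathbb U/M)$. So its reduced echelon basis lies in $M^k$, and this gives linear disjointness. Also, $\operatorname{tp}(b_i/Mb_{<i})$ does not fork over $M$, so an imaginary algebraic over both $Mb_i$ and $Mb_{<i}$ is algebraic over $M$. This gives the condition on Galois extensions.

The "if" direction now follows from Lemma 5.

Conversely, let $a$ realize $\bigcup_i\pi(x,b_i)$. The relation $a\downarrow^w_Mb_i$ can fail in two ways.

- The fields $M(a)$ and $M(b_i)$ are algebraically dependent over $M$. Then $\operatorname{trdeg}(a/Mb_{\le i})<\operatorname{trdeg}(a/Mb_{<i})$. This happens for only finitely many $i$.
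- Some finite Galois extension $L/\mathbb U$ lies in $\mathbb U\overline{M(a)}\cap\mathbb U\overline{M(b_i)}$ but not in $\mathbb U\bar M$. The field $\mathbb U\overline{M(a)}$ contains at most $|M|$ candidates $L$. Each occurs for at most one $i$, because $b_i\downarrow^w_Mb_{<i}$.

Hence $a\downarrow^w_Mb_i$ for some $i$. Apply an automorphism over $M$ that takes $b_i$ to $b$. ∎

**Corollary 7.** *$T$ is NSOP$_1$, and $\downarrow^K=\downarrow^w$ over models. In particular, $\downarrow^K$ is symmetric and implies $\downarrow^{\rm ld}$.*

*Proof.* The criterion in Proposition 6 does not mention the sequence, so the Fact applies. Now take $\pi=\operatorname{tp}(a/Mb)$ and use finite character. ∎

## 5. Proper formations

Let $\mathcal D$ be proper. Being closed under extensions, it omits a finite simple group $H$. Put $n=|H|$. Every nontrivial quotient of $H^k$ maps onto $H$, so $H^k\in\mathcal D^\perp$ for all $k$. Hence every model of $T$ has infinitely many Galois extensions of degree $n$. In particular, **$F$ is unbounded**.

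Let $Y$ be the definable set of monic separable polynomials of degree $n$. We have shown that $Y/{\sim}$ is infinite. Put $P_u=X^n-X-u$.

**Lemma 8.** *For any $g_0,g_1,\ldots\in Y$ there is $t\in\mathbb U$ with $P_{t+2i}\sim g_i$ for all $i$.*

*Proof.* Let $z$ be a variable, and let $L$ be the splitting field of all the $P_{z+2i}$ over $\bar{\mathbb Q}(z)$. We compute its group by the classical monodromy argument (compare [S, §4.4]).

If $u\in\mathbb C$ and $\xi$ is a multiple root of $P_u$, then $n\xi^{n-1}=1$ and $u=(1/n-1)\xi$. So $|u|<1$, and $\xi$ is a double root and the only multiple root. The finite branch points of the different $P_{z+2i}$ therefore lie in the disjoint discs $|z+2i|<1$.

Consider finitely many of these polynomials. Their joint monodromy group is generated by loops around single branch points. Each loop transposes two roots of one polynomial and fixes the roots of the others. Each $P_{z+2i}$ is irreducible over $\mathbb C(z)$, and a transitive group generated by transpositions is the full symmetric group. So the joint group is the full product of symmetric groups. It follows that
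$$\operatorname{Gal}(L/\mathbb Q(z))=\operatorname{Gal}(\mathbb Q)\times\prod_i\operatorname{Sym}(n).$$

We can thus let $G$ act on $L$ by fixing $z$, acting naturally on $\bar{\mathbb Q}$, and permuting the roots of $P_{z+2i}$ as it permutes those of $g_i$. Apply Lemma 1 with $C=\mathbb Q$, and let $t\in\mathbb U$ be the image of $z$. The roots of $P_{t+2i}$ and of $g_i$ are isomorphic $G$-sets, so the splitting fields coincide. ∎

**Proof of (ii).** Take pairwise inequivalent $h_0,h_1,\ldots\in Y$, and consider the formulas $P_{x+2i}\sim h_j$. For fixed $i$ they are pairwise inconsistent. By Lemma 8, any choice of one formula for each $i$ is consistent. So $T$ has the tree property of the second kind and is not simple. Together with Corollary 7, this proves (ii).

From now on, $\mathcal V$ is a nonprincipal ultrafilter on $\mathbb N$.

**The first two implications of (iv) are strict.** Let $M$ be a countable model. Put $B=M^{\mathcal V}$ and $b=[(2i)_i]\in B$. Since $B$ is $\aleph_1$-saturated, $Y(B)/{\sim}$ is uncountable. So we can choose $g=[(g_i)_i]$, with all $g_i\in Y(M)$, whose class is not algebraic over $Mb$.

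Take $t$ from Lemma 8, and a countable model $A\supseteq M(t)$. Both $A$ and $B$ are elementary submodels of $A^{\mathcal V}$, which we embed elementarily in $\mathbb U$ over $A$. Łoś's theorem has two consequences.

- The type $\operatorname{tp}(B/A)$ is finitely satisfiable in $M$. So $B\downarrow^f_MA$ holds.
- The element $t$ satisfies $P_{x+b}\sim g$. This formula divides over $M$, because $g$ has infinitely many pairwise inequivalent conjugates over $Mb$. So $A\downarrow^f_MB$ fails.

Thus $\downarrow^f$ is not symmetric on triples of models. It therefore differs from both of the symmetric relations $\downarrow^{\mathcal D}$ and $\downarrow^K$.

**The third implication is strict.** Keep $M$ and $B$. The splitting field of $g$ shows that $\mathbb U\bar B\ne\mathbb U\bar M$. Let $G$ act diagonally on $\operatorname{Frac}(\bar B\otimes_{\bar M}\bar B)$, and apply Lemma 1 over the first factor. On the second factor we obtain an equivariant $\bar M$-embedding $\psi:\bar B\to\bar{\mathbb U}$. Put $B'=\psi(B)$. Then $B'\subseteq\mathbb U$ is algebraically independent from $B$ over $M$, so $B'\downarrow^{\rm ld}_MB$.

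By equivariance $B'$ is closed, so it is a model by Corollary 4. Also by equivariance, an element of $G$ fixes $\overline{B'}$ pointwise exactly when it fixes $\bar B$ pointwise. Hence $\mathbb U\overline{B'}=\mathbb U\bar B\ne\mathbb U\bar M$, and $B'\downarrow^K_MB$ fails by Corollary 7. This completes (iv).

## 6. Proof of (iii)

If $\mathcal D$ contains all finite groups, then $F$ is algebraically closed and the root predicates are identically true. So the model companion of $T_\sigma$ is $\mathrm{ACFA}_0$ [CH], expanded by these predicates.

Let $\mathcal D$ be proper. By (ii), $T$ is unstable. So a Skolem expansion of $T$ has an indiscernible sequence of tuples
$$(a_i)_{i\in\mathbb Z},\quad c,\quad (b_i)_{i\in\mathbb Z},$$
in this order, that is strictly ordered by a formula $\varphi(x,y)$ of the language of $T$. Let $N$ be its Skolem hull, and let $N_0$ be the hull of the $a_i$ and $b_i$. Let $\sigma$ be the automorphism of $N$ that fixes $c$ and raises all indices by one. By indiscernibility, the assignment
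$$a_i\mapsto a_i,\qquad b_i\mapsto b_i'=[(a_{i+k})_k]$$
extends to an embedding $j:(N_0,\sigma)\to(N,\sigma)^{\mathcal V}$. Now forget the Skolem functions.

Suppose that $T_\sigma$ has a model companion $T^*$. Since $T$ is model complete, $T_\sigma$ is inductive, so models of $T^*$ are models of $T_\sigma$. Extend $(N,\sigma)$ to a model $K$ of $T^*$. By (i), we can amalgamate the inclusion $N_0\subseteq N$ with $j:N_0\to K^{\mathcal V}$ inside a model $K'\supseteq K^{\mathcal V}$ of $T^*$. The image of $c$ shows that $K'$ satisfies
$$\exists z\,\bigl(\sigma z=z\wedge\varphi(a_0,z)\wedge\neg\varphi(b_0',z)\bigr).$$

Since $T^*$ is model complete, $K^{\mathcal V}$ satisfies this too. By Łoś's theorem, for some $k$ there is a $\sigma$-fixed tuple $z$ in $K$ with $\varphi(a_0,z)\wedge\neg\varphi(a_k,z)$. This is impossible, because the automorphism $\sigma^k$ fixes $z$ and sends $a_0$ to $a_k$. The theorem is proved. ∎
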